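\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tri}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Signatures and the complexity of even Dehn fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tri$ be a triangulation of a compact orientable $3$--manifold whose boundary is a torus made of two triangles. Jaco, Rubinstein, Spreer and Tillmann proved that, if the manifold is irreducible with incompressible boundary, then the complexity of infinite families of its even Dehn fillings can be determined up to a gap of $13|\tri|+7$. We give a short proof that uses Pachner moves and the signature of a quadratic form in place of normal surface theory. It needs neither irreducibility nor incompressibility, and it lowers the gap to $|\tri|+4$.
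\end{abstract}

\keywords{3--manifold, complexity, Dehn filling, layered triangulation, Pachner move, signature}
\maketitle

\section{Introduction}

The \textbf{complexity} $c(N)$ of a closed $3$--manifold $N$ is the least number of tetrahedra in a semi-simplicial triangulation of $N$. Any triangulation bounds it from above. A lower bound has to account for all triangulations at once, and it rarely comes within an additive constant of the truth on an infinite family.

Sharp bounds have come from surfaces dual to $\Z_2$--cohomology classes. Jaco, Rubinstein and Tillmann \cite{JRT} used them to determine the complexity of the lens spaces $L(2p,1)$. The method gives a general bound in terms of the $\Z_2$--Thurston norm \cite{JRST-norm,Nakamura}, a quantity that Ni and Wu \cite{NiWu} estimated with Floer homology. Hobkirk and Spreer \cite{HS} recently adapted the method to $\Z_3$ and settled the case of $L(3p,1)$. In another direction, Cha \cite{Cha} bounded complexity from below by signature defects. This finds the complexity of large integral surgeries on a knot up to a multiplicative constant.

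Now let $M$ be a compact, orientable, irreducible $3$--manifold bounded by an incompressible torus, and let $\tri$ be a triangulation of $M$ with $|\tri|$ tetrahedra and two boundary triangles. Jaco, Rubinstein, Spreer and Tillmann \cite[Theorem 5]{JRST} showed that $M$ has infinite families of even Dehn fillings $M(\alpha_k)$, $k\ge0$, satisfying
\begin{equation}\label{eq:JRST}
2k\;\le\;c(M(\alpha_k))\;\le\;2k+13|\tri|+7.
\end{equation}
Their proof starts from the norm bound of \cite{JRST-norm}, which rests on the structure theory of minimal triangulations. To estimate the norm, it uses the slope norm algorithm \cite{JRST-slope}, results on boundary slopes \cite{Hatcher,JS}, an exponential bound on fundamental normal surfaces \cite{HLP}, and a Fibonacci path in the Farey tessellation that outruns this bound.

We use none of these ingredients, and prove the following stronger statement.

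\begin{mainthm}
Let $M$ be a compact orientable $3$--manifold bounded by a torus, and let $\tri$ be a triangulation of $M$ with two boundary triangles. There are two disjoint infinite families of even slopes $\alpha_k$ and $\beta_k$, $k\ge0$, with
\[
2k\le c(M(\alpha_k))\le 2k+|\tri|+4
\qquad\text{and}\qquad
2k\le c(M(\beta_k))\le 2k+2|\tri|+5.
\]
In particular, both families satisfy \eqref{eq:JRST}.
\end{mainthm}

The proof attaches a quadratic form to a triangulation with a $\Z_2$--cocycle, and makes three observations about its signature. It is at most about half the number of tetrahedra (Lemma~\ref{lem:half}). It survives Pachner moves (Lemma~\ref{lem:move}). Up to a bounded error, it grows by one for every two tetrahedra layered around a fixed odd edge (Proposition~\ref{prop:family}). Beyond standard topology and linear algebra, the only result we quote is that Pachner moves connect all triangulations of a closed $3$--manifold.

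Several ideas are borrowed. The division of edges into even and odd ones is that of \cite{JRT}, and the upper bound is the layering construction of \cite{JR}, applied as in \cite{JRST}. The quadratic form is modelled on the Browder--Livesay form of a free involution \cite{BL,HJ}; see Remark~\ref{rem:BL}. The use of signatures to bound complexity is due to Cha \cite{Cha}. A factor of two is also gained by choosing between two sides of a surface in a compression argument of \cite{HS}. Our contribution is the simplicial form of the invariant and the vertex count in Lemma~\ref{lem:half}, which gives the exact factor needed for an additive gap.

\section{Background}\label{sec:background}

All $3$--manifolds are compact and connected. A triangulation is obtained from finitely many tetrahedra by identifying faces in pairs, and it may have any number of vertices. If $\partial M$ is a torus, a \textbf{slope} is a primitive class $\alpha\in H_1(\partial M;\Z)$, taken up to sign, and $M(\alpha)$ is the corresponding Dehn filling. The slope and the filling are \textbf{even} if $\alpha$ vanishes in $H_1(M;\Z_2)$.

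\subsection{Pachner moves}

Let $\Sigma$ be a $4$--simplex and $\omega$ a proper non-empty face. The faces of $\Sigma$ that do not contain $\omega$ form a $3$--ball $B\subset\partial\Sigma$. The complementary ball $B'$ arises in the same way from the face opposite $\omega$. A \textbf{Pachner move} replaces a copy of $B$ in a triangulation, possibly with identifications on $\partial B$, by $B'$. These are the 1-4, 2-3, 3-2 and 4-1 moves.

\begin{theorem}[Alexander, Newman, Moise, Pachner; see {\cite[Theorem 1.1]{RST}}]\label{thm:pachner}
Any two triangulations of a closed $3$--manifold are related by a finite sequence of Pachner moves.
\end{theorem}

\subsection{Signatures}

Let $Q$ be a quadratic form, possibly degenerate, on a finite-dimensional real vector space. Its \textbf{signature} is $\sigma(Q)=p_+-p_-$, where $p_\pm$ is the largest dimension of a subspace on which $\pm Q$ is positive definite. The signature adds under orthogonal sums and is unchanged by pulling back along a surjection. We need three more facts.

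\begin{enumerate}
\item[(S1)] \emph{If $Q$ vanishes on a subspace of codimension $r$, then $|\sigma(Q)|\le r$.} A definite subspace meets that subspace trivially, so $p_\pm\le r$.
\item[(S2)] \emph{Restriction to a hyperplane changes the signature by at most one.} Each of $p_\pm$ drops by zero or one.
\item[(S3)] \emph{If $Q(u,t)=R(u)+t\,\ell(u)$ on $U\oplus\R$, with $\ell$ linear, then restriction to $\{\ell=0\}$ preserves the signature.} If $\ell\ne0$, take $\ell$ as a coordinate on $U$ and write $R=R_0+\ell h$, where $R_0$ does not involve $\ell$ and $h$ is linear. Then $Q=R_0+\ell\,(t+h)$ is the orthogonal sum of $R_0$ and a hyperbolic plane.
\end{enumerate}

\section{Complexity bounds from signatures}\label{sec:bounds}

We first bound the complexity of an arbitrary closed orientable $3$--manifold from below. We then triangulate a sequence of Dehn fillings and evaluate the bound on them.

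\subsection{Lower bound}\label{ssec:lower}

Let $\tri$ be a triangulation of an oriented $3$--manifold, possibly with boundary. A \textbf{colouring} of $\tri$ is a $1$--cocycle with values in $\Z_2$. Edges with value $0$ are \textbf{even} and the others are \textbf{odd}. A triangle is even if all its sides are. On a triangulated ball a colouring is a coboundary, so the vertices can be painted black and white in such a way that an edge is even precisely when its ends have the same colour.

Let $V(\tri)$ be the space of real $1$--cocycles on the even edges and triangles. Thus $x\in V(\tri)$ assigns a number $x(ab)=-x(ba)$ to each oriented even edge $ab$, and
\[
x(ab)+x(bc)+x(ca)=0\qquad\text{for each even triangle }abc.
\]
Here and below, letters name the corners of a simplex before any identifications are made.

Call a tetrahedron \textbf{balanced} if it has two corners of each colour. List its corners in a positively oriented order $[a,b,c,d]$ such that its even edges are $ab$ and $cd$, and define a quadratic form on $V(\tri)$ by
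\[
Q_\tri(x)=\sum_{\text{balanced }[a,b,c,d]}x(ab)\,x(cd).
\]
The other such orders arise by exchanging the two edges, by reversing both, or by doing both of these, so each term is well defined. Reversing the orientation of the manifold negates $Q_\tri$.

\begin{lemma}\label{lem:half}
The form $Q_\tri$ vanishes on a subspace of codimension at most $(|\tri|+1)/2$.
\end{lemma}

\begin{proof}
Glue the tetrahedra together one at a time, using only the face pairings in a spanning tree of the dual graph. Each tetrahedron after the first brings one new vertex, so the result is a simplicial ball $P$ with $|\tri|+3$ vertices. Order the vertices as they appear, the first four arbitrarily. Then each vertex spans a simplex together with its earlier neighbours.

Pull the colouring and the elements of $V(\tri)$ back to $P$, and paint the vertices of $P$. After exchanging the colours if necessary, at most $(|\tri|+3)/2$ vertices are black. For each black vertex $v$ that has an earlier black neighbour, choose one such neighbour $u$ and impose the condition $x(uv)=0$. The first black vertex contributes nothing, so there are at most $(|\tri|+1)/2$ conditions.

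These conditions force $x$ to vanish on every edge with two black ends. Indeed, if $w$ is another earlier black neighbour of $v$, then $wuv$ is an even triangle, and $x(wv)=x(wu)+x(uv)=0$ by induction on $v$. Every term of $Q_\tri$ has such an edge as a factor, so $Q_\tri(x)=0$.
\end{proof}

\begin{lemma}\label{lem:move}
If $\tri'$ is obtained from a coloured triangulation $\tri$ by a Pachner move, then $\tri'$ has a colouring with $\sigma(Q_{\tri'})=\sigma(Q_\tri)$.
\end{lemma}

\begin{proof}
Attach $\Sigma$ to $\tri$ along $B$. This gives a complex $X=\tri\cup_B\Sigma=\tri'\cup_{B'}\Sigma$. Paint the vertices of the ball $B$ according to the colouring, and paint the remaining vertex of $\Sigma$, if there is one, arbitrarily. This colours $X$, and hence $\tri'$. Define $V(X)$ in the same way as $V(\tri)$.

The forms $Q_\tri$ and $Q_{\tri'}$ have the same pull-back to $V(X)$. To see this, note that the pull-backs differ by $\pm Q_{\partial\Sigma}$. There are no balanced tetrahedra in $\partial\Sigma$ unless the colour classes have the form $\{a,b,c\}$ and $\{d,e\}$. In that case the balanced part of $\partial[a,b,c,d,e]$ is $[b,c,d,e]-[a,c,d,e]+[a,b,d,e]$, which contributes
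\begin{equation}\label{eq:three}
\bigl(x(ab)+x(bc)+x(ca)\bigr)\,x(de).
\end{equation}
This vanishes on $V(X)$, because $abc$ is an even triangle of $X$.

By symmetry, it remains to show that pulling back along the restriction map $V(X)\to V(\tri)$ preserves the signature of $Q_\tri$. Let $C_1$ and $C_2$ be the faces of $\Sigma$ spanned by the two colour classes.

\smallskip
\noindent\textbf{Case 1: $\omega$ is not a triangle equal to $C_1$ or $C_2$.}
If $C_i$ has a vertex outside $\omega$, then $C_i\cap B$ is a cone with that apex. If $C_i$ is a proper face of $\omega$, then $C_i\cap B=C_i$. If $C_i=\omega$, then $C_i\cap B=\partial\omega$, which is not a circle. So $H^1(C_i\cap B;\R)=0$ in all cases, and on $C_i\cap B$ any $x\in V(\tri)$ is the coboundary of a function on the vertices. Extending these functions to all vertices of $C_1$ and $C_2$ extends $x$ to $X$. Hence $V(X)\to V(\tri)$ is surjective.

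\smallskip
\noindent\textbf{Case 2: $\omega=abc$, and the colour classes are $\{a,b,c\}$ and $\{d,e\}$.}
Now $X$ has the same edges as $\tri$ and one more even triangle. So $V(X)$ is the kernel of $\ell=x(ab)+x(bc)+x(ca)$ in $V(\tri)$. The edge $de$ is interior to $B$ and lies in no even triangle, so $t=x(de)$ is a free coordinate on $V(\tri)$. By \eqref{eq:three}, the terms of $Q_\tri$ that involve $t$ add up to $\pm t\ell$. Apply (S3).
\end{proof}

\begin{corollary}\label{cor:lower}
If $\tri$ is any coloured triangulation of a closed oriented $3$--manifold $N$, then
\[
c(N)\;\ge\;2\,|\sigma(Q_\tri)|-1.
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:pachner} and Lemma~\ref{lem:move}, a minimal triangulation of $N$ has a colouring whose signature has absolute value $|\sigma(Q_\tri)|$. By Lemma~\ref{lem:half} and (S1), this number is at most $(c(N)+1)/2$.
\end{proof}

\begin{remark}\label{rem:BL}
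The definition of $Q_\tri$ has the following origin, which the proofs do not use. A colouring determines a double cover with deck transformation $\tau$, in which a $\tau$--invariant surface $F$ separates the black vertices from the white ones. Browder and Livesay \cite{BL} consider the pairing $z\cdot\tau z'$ on those cycles of $F$ that bound on one side. Lemma~\ref{lem:move} mirrors the fact that its signature does not depend on $F$, and the terms of $Q_\tri$ correspond to the quadrilaterals of $F/\tau$.
\end{remark}

\subsection{Upper bound}\label{ssec:upper}

From now on, $M$ is an orientable $3$--manifold bounded by a torus, and $\tri$ is a triangulation of $M$ with two boundary triangles. The three boundary edges are loops, and they represent the three non-zero classes of $H_1(\partial M;\Z_2)$. By duality, the kernel of $H_1(\partial M;\Z_2)\to H_1(M;\Z_2)$ has dimension one. So exactly one boundary edge, $\lambda$, has even slope. Call the others $\mu_1$ and $\mu_2$, and orient all three so that
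\[
\lambda+\mu_1+\mu_2=0\quad\text{in }H_1(\partial M;\Z).
\]
Fix $\mu\in\{\mu_1,\mu_2\}$ and put $e_j=\lambda+j\mu$. Up to orientation, the boundary edges of $\tri$ are $\mu,e_0,e_1$.

A two-triangle torus with edges $\mu,e_{j-1},e_j$ is the quotient of the parallelogram with corners $a=0$, $b=e_j$, $c=\mu$ and $d=e_j+\mu$, divided along the diagonal $bc$. To \textbf{layer} on this diagonal is to attach a tetrahedron $\Delta_j=[a,b,c,d]$ along the faces $abc$ and $bcd$. Its edges are
\begin{equation}\label{eq:edges}
ab=cd=e_j,\qquad ac=bd=\mu,\qquad cb=e_{j-1},\qquad ad=e_{j+1}.
\end{equation}
The manifold is unchanged, and the boundary edges are now $\mu,e_j,e_{j+1}$.

To \textbf{fold} along the diagonal is instead to identify $abc$ with $dbc$. This collapses the torus to a M\"obius band. The mapping cylinder of the collapse is a solid torus in which the other diagonal $ad$ bounds a disc, so folding performs the Dehn filling along $e_{j+1}$.

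For $m\ge0$, let $\tri_m$ be obtained from $\tri$ by layering $\Delta_1,\dots,\Delta_{2m}$ and then folding along $e_{2m}$. It triangulates the even filling $M(\lambda+(2m+2)\mu)$, and so
\begin{equation}\label{eq:upper}
c\bigl(M(\lambda+(2m+2)\mu)\bigr)\;\le\;2m+|\tri|.
\end{equation}

\subsection{Two families with constant gap}\label{ssec:families}

Since $\mu_1\neq0$ in $H_1(M;\Z_2)$, we may fix a colouring of $\tri$ in which $\mu_1$ is odd. Then $\lambda$ is even and $\mu_2$ is odd.

Whether $\Delta_j=[a,b,c,d]$ is positively oriented depends only on the sign of the intersection number $e_j\cdot\mu=\lambda\cdot\mu$ on $\partial M$, and so not on $j$. Orient $M$ so that all the $\Delta_j$ are positive, and let $s(\mu)$ be the signature of the restriction of $Q_\tri$ to $\{x(\lambda)=0\}$. Since $\lambda\cdot\mu_1=-\lambda\cdot\mu_2$, the two choices of $\mu$ lead to opposite orientations of $M$. Together with Lemma~\ref{lem:half} and (S1), this gives
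\begin{equation}\label{eq:s}
s(\mu_2)=-s(\mu_1)\qquad\text{and}\qquad 2\,|s(\mu)|\le|\tri|+1.
\end{equation}

\begin{proposition}\label{prop:family}
For $\mu\in\{\mu_1,\mu_2\}$ and all $m\ge0$,
\[
2m+2s(\mu)-3\;\le\;c\bigl(M(\lambda+(2m+2)\mu)\bigr)\;\le\;2m+|\tri|.
\]
\end{proposition}

\begin{proof}
The upper bound is \eqref{eq:upper}. For the lower bound, extend the colouring by giving $e_j$ the parity of $j$. The only edges identified by the fold are the odd edges $\mu$ and $e_{2m+1}$, so this colours $\tri_m$. Every face of every $\Delta_j$ contains $\mu$, so there are no new even triangles. Writing $y_i=x(e_{2i})$, we therefore have $V(\tri_m)=V(\tri)\oplus\R^m$, where $y_0=x(\lambda)$ and the new coordinates are $y_1,\dots,y_m$.

By \eqref{eq:edges}, the tetrahedron $\Delta_{2i}$ contributes $x(ab)\,x(cd)=y_i^2$. The tetrahedron $\Delta_{2i-1}$, taken in the positive order $[a,d,b,c]$, contributes $x(ad)\,x(bc)=-y_iy_{i-1}$. Hence
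\begin{equation}\label{eq:form}
Q_{\tri_m}=Q_\tri+\sum_{i=1}^m\bigl(y_i^2-y_iy_{i-1}\bigr)
=Q_\tri+\frac12\Bigl(y_m^2-y_0^2+\sum_{i=1}^m(y_i-y_{i-1})^2\Bigr).
\end{equation}
On $\{y_0=0\}$ this is the orthogonal sum of a form of signature $s(\mu)$ and a positive definite form in $y_1,\dots,y_m$. So $\sigma(Q_{\tri_m})\ge s(\mu)+m-1$ by (S2), and Corollary~\ref{cor:lower} gives the lower bound.
\end{proof}

\section{A bound for the gap}\label{sec:gap}

It remains to index the two families.

\begin{theorem}\label{thm:main}
Let $M$ be a compact orientable $3$--manifold bounded by a torus, and let $\tri$ be a triangulation of $M$ with two boundary triangles. There are two disjoint infinite families of even slopes $\alpha_k$ and $\beta_k$, $k\ge0$, with
\[
2k\le c(M(\alpha_k))\le 2k+|\tri|+4
\qquad\text{and}\qquad
2k\le c(M(\beta_k))\le 2k+2|\tri|+5.
\]
In particular, both families satisfy \eqref{eq:JRST}.
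\end{theorem}

\begin{proof}
By \eqref{eq:s}, we may number $\mu_1$ and $\mu_2$ so that $s=s(\mu_1)=-s(\mu_2)$ satisfies $0\le2s\le|\tri|+1$. Put
\[
\alpha_k=\lambda+(2k+6)\,\mu_1,\qquad \beta_k=\lambda+(2k+2s+6)\,\mu_2.
\]
These slopes are even and pairwise distinct; the two families are told apart by $|\alpha_k\cdot\mu_1|=1<|\beta_k\cdot\mu_1|$. Proposition~\ref{prop:family}, with $m=k+2$ and $m=k+s+2$ respectively, gives
\[
2k+1\le c(M(\alpha_k))\le2k+4+|\tri|,\qquad
2k+1\le c(M(\beta_k))\le2k+2s+4+|\tri|.\qedhere
\]
\end{proof}

\begin{remark}
The method of \cite[Section 3.3]{JRST} also gives a constant gap along other paths in the Farey tessellation, on which the odd edge $\mu$ does not stay fixed. We make no claim about those paths.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Even Dehn fillings of the solid torus}

Let $\tri$ be the solid torus obtained from one tetrahedron $\Delta_0=[a,b,c,d]$ by gluing $acb$ to $cbd$. Its boundary edges are $\mu=ac=bd$, $\lambda=ab=cd$ and $ad=\lambda+\mu$. The edge $\mu$ generates the first homology, and the meridian is $\lambda-2\mu$. So $\tri_m$ is a triangulation of $L(2m+4,1)$ with $2m+1$ tetrahedra.

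The tetrahedron $\Delta_0$ extends the sequence $\Delta_1,\Delta_2,\dots$ backwards, so $Q_\tri=y_0^2$. By \eqref{eq:form}, the form $Q_{\tri_m}$ is positive definite of rank $m+1$. Hence Corollary~\ref{cor:lower} is sharp here, and we recover the theorem of \cite{JRT} that $c(L(2p,1))=2p-3$ for $p\ge2$.

\subsection{Even integral surgeries on knots}

Let $M$ be the exterior of a knot in $S^3$, with its standard framing. Let $\tri$ be a triangulation of $M$ with two boundary triangles, whose edges have slopes $1/0$, $0/1$ and $1/1$. Take $\lambda$ to be the longitude and $\mu$ the meridian. Proposition~\ref{prop:family} with $m=k-1$, together with \eqref{eq:s}, gives
\[
2k-|\tri|-6\;\le\;c(M(2k/1))\;\le\;2k+|\tri|-2\qquad\text{for all }k\ge1.
\]
The construction in \cite[Section 4]{JRST}, followed by one layering, provides such a triangulation with $|\tri|$ linear in the number of crossings of a reduced diagram of a non-trivial knot. The gap for these surgeries is therefore linear in the number of crossings, whereas the gap in \cite[Theorem 8]{JRST} is exponential.

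\begin{thebibliography}{99}

\bibitem{BL}
William Browder and G.~R. Livesay.
\newblock Fixed point free involutions on homotopy spheres.
\newblock {\em T\^ohoku Math. J. (2)}, 25:69--87, 1973.

\bibitem{Cha}
Jae~Choon Cha.
\newblock Complexity of surgery manifolds and {C}heeger--{G}romov invariants.
\newblock arXiv:1506.00758, 2015.

\bibitem{HLP}
Joel Hass, Jeffrey~C. Lagarias, and Nicholas Pippenger.
\newblock The computational complexity of knot and link problems.
\newblock {\em J. ACM}, 46(2):185--211, 1999.

\bibitem{Hatcher}
Allen~E. Hatcher.
\newblock On the boundary curves of incompressible surfaces.
\newblock {\em Pacific J. Math.}, 99(2):373--377, 1982.

\bibitem{HJ}
Friedrich Hirzebruch and Klaus J\"anich.
\newblock Involutions and singularities.
\newblock In {\em Algebraic Geometry (Bombay, 1968)}. Oxford University Press, 1969.

\bibitem{HS}
William Hobkirk and Jonathan Spreer.
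\newblock The complexity of $L(3n,1)$.
\newblock arXiv:2611.41185, 2026.

\bibitem{JR}
William Jaco and J.~Hyam Rubinstein.
\newblock Layered-triangulations of 3-manifolds.
\newblock arXiv:math/0603601, 2006.

\bibitem{JRST-norm}
William Jaco, J.~Hyam Rubinstein, Jonathan Spreer, and Stephan Tillmann.
\newblock $\Z_2$-{T}hurston norm and complexity of 3-manifolds, {II}.
\newblock {\em Algebr. Geom. Topol.}, 20(1):503--529, 2020.

\bibitem{JRST-slope}
William Jaco, J.~Hyam Rubinstein, Jonathan Spreer, and Stephan Tillmann.
\newblock Slope norm and an algorithm to compute the crosscap number.
\newblock arXiv:2108.07599, 2021.

\bibitem{JRST}
William Jaco, J.~Hyam Rubinstein, Jonathan Spreer, and Stephan Tillmann.
\newblock Complexity of 3-manifolds obtained by {D}ehn filling.
\newblock arXiv:2207.12066, 2022.

\bibitem{JRT}
William Jaco, J.~Hyam Rubinstein, and Stephan Tillmann.
\newblock Minimal triangulations for an infinite family of lens spaces.
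\newblock {\em J. Topol.}, 2(1):157--180, 2009.

\bibitem{JS}
William Jaco and Eric Sedgwick.
\newblock Decision problems in the space of {D}ehn fillings.
\newblock {\em Topology}, 42(4):845--906, 2003.

\bibitem{Nakamura}
Kei Nakamura.
\newblock The complexity of prime 3-manifolds and the first $\Z_{/2\Z}$-cohomology of small rank.
\newblock arXiv:1712.02607, 2017.

\bibitem{NiWu}
Yi~Ni and Zhongtao Wu.
\newblock Correction terms, $\Z_2$--{T}hurston norm, and triangulations.
\newblock arXiv:1410.5342, 2014.

\bibitem{RST}
J.~Hyam Rubinstein, Henry Segerman, and Stephan Tillmann.
\newblock Traversing three-manifold triangulations and spines.
\newblock {\em Enseign. Math.}, 65:155--206, 2019. arXiv:1812.02806.

\end{thebibliography}

\end{document}
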